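# Three-matroid intersection has no polynomial kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Ward showed that intersecting a fixed number of arbitrary matroids has a kernel with $2^{O(k)}$ elements, where $k$ is the solution size. Huang, Kakimura, Kobayashi and Terao left open whether a polynomial kernel exists. We show unconditionally that $2^{\Omega(k)}$ elements must be kept, already for three unweighted matroids. For explicit matrices over two fields of different characteristic, we rule out polynomial compression of any kind unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. For four matroids, we show unconditionally that no efficiently computable subset of polynomial size preserves even a $1-\varepsilon$ fraction of the optimum. We also prove exponential lower bounds for reachable kernels and streaming with two matroids, a dichotomy for minor-closed classes that exclude a line, and a polynomial kernel for laminar matroids.

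## 1. Introduction

In *$d$-matroid intersection* we are given $d$ matroids on an $n$-element set $E$, an integer $k$, and possibly nonnegative weights. A set is *feasible* if it has at most $k$ elements and is independent in every matroid. The goal is a feasible set of maximum weight, or of maximum size if there are no weights. The number $d$ is fixed.

A *subset kernel* of size $b(k)$ is a polynomial-time oracle algorithm that outputs $Z\subseteq E$ with $|Z|\le b(k)$, such that $Z$ contains an optimal solution with probability at least $2/3$. The kernels of [HW, HKKT] are of this kind.

A random set $Z$ is a *reachable kernel* [HKKT] if it has the following stronger property. For every ordered feasible set $x_1,\dots,x_t$, with probability at least $2/3$ there are $z_1,\dots,z_t\in Z$ such that each $z_i$ is at least as heavy as $x_i$ and each $\{z_1,\dots,z_i,x_{i+1},\dots,x_t\}$ is a feasible $t$-set.

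### Previous results

- Huang and Ward [HW] gave a deterministic reachable kernel of size $O(d^{(k-1)d})$ for arbitrary matroids, and a streaming algorithm storing that many elements.
- For matroids represented over a common field, representative sets [M] give a kernel with $O(k^d)$ elements.
- Huang, Kakimura, Kobayashi and Terao [HKKT] gave polynomial reachable kernels when one matroid is arbitrary and the others are partition, graphic, cographic or transversal. When the others are laminar, they obtained size $k^{O(d\log k)}$. They state the general case as open.
- Dell and Marx [DM] proved a conditional lower bound of $k^{d-\varepsilon}$ on the kernel size. To our knowledge, no superpolynomial lower bound was known.
- Doron-Arad, Kulik and Shachnai [DKS] showed that *solving* 3-matroid intersection takes $k^{\Omega(k)}$ queries. This does not exclude a polynomial kernel, which has only $k^{O(k)}$ subsets of size $k$.

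### New results

Throughout, partition matroids have capacity one in each class, and logarithms are binary. Our main theorem says that efficient preprocessing can do no better than keeping a random subset of the elements.

**Theorem 1.** Fix a prime $p$. There is $c>0$ such that, for every large $k$, there is a distribution over triples of rank-$k$ matroids on a common ground set of size $n$, where $2^{ck}\le n\le 2^k$, with the following properties.

1. The first matroid is a fixed partition matroid, and the second is a fixed $\mathbb F_p$-representable matroid.
2. The triple has exactly one common basis.
3. If a randomized algorithm makes at most $k^{ck}$ rank queries and outputs at most $b$ elements, its output contains that basis with probability at most $b/n+o(1)$.

A polynomial-time algorithm makes only $2^{O(k)}$ queries on these instances. Together with [HW], this shows that **the optimal subset kernel size is $2^{\Theta(k)}$ for every fixed $d\ge3$.**

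The next theorem uses no oracles and allows arbitrary output. A *polynomial compression* is a deterministic polynomial-time reduction, to any language, whose output has $k^{O(1)}$ bits.

**Theorem 2.** Fix two distinct fields $\mathbb K_1,\mathbb K_2$ among $\mathbb Q,\mathbb F_2,\mathbb F_3,\mathbb F_5,\dots$. Consider deciding whether a partition matroid, a matroid given by a matrix over $\mathbb K_1$, and a matroid given by a matrix over $\mathbb K_2$ have a common independent set of size $k$. This problem has no polynomial compression unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, even when all ranks are at most $k$.

So the known kernel for linear matroids cannot be extended to mixed characteristics. Allowing approximation does not give polynomial subset kernels either.

**Theorem 3.** There is $\varepsilon>0$ such that, for infinitely many $k$, there is a distribution over unweighted 4-matroid instances with optimum $k$, on a common ground set of size $n\ge2^{k^{\Omega(1/\log\log k)}}$, with the following property. If a randomized algorithm makes at most $n^{(\log n)/2}$ rank queries and outputs at most $n^{0.99}$ elements, its output contains a feasible set of size at least $(1-\varepsilon)k$ with probability $o(1)$.

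For reachable kernels and streaming, two matroids suffice and running time is irrelevant.

**Theorem 4.** Let $k$ be large.

(a) For every $d\ge2$, some $d$-matroid instance with weights in $\{1,2\}$ forces every reachable kernel to have expected size $2^{\Omega(dk)}$.

(b) There are two fixed matroids for which every one-pass randomized algorithm deciding whether a stream of elements contains a common independent $k$-set needs $2^{\Omega(k)}$ bits.

Part (a) matches [HW] up to a factor $O(\log d)$ in the exponent. Our last theorem concerns the setting of [HKKT].

**Theorem 5.** Fix $d\ge3$, and let one of the $d$ matroids be arbitrary.

(a) If the others are laminar, a reachable kernel of size at most $3k^{2d}$ can be computed in polynomial time.

(b) Suppose the others belong to a minor-closed class $\mathcal C$ that omits some uniform matroid $U_{2,j}$. If $\mathcal C$ contains all $\mathbb F_p$-representable matroids for some prime $p$, the optimal subset kernel size is $2^{\Theta(k)}$. Otherwise a reachable kernel of size $O(k^{2d})$ can be computed in polynomial time.

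Part (b) covers every minor-closed class of matroids representable over a fixed finite field.

### Method

We build two matroids of rank $O(\log m)$ in which $O(\log m)$ binary choices can single out any one of $m$ elements. Two matroids over a common field cannot do this, by the tensor product argument behind representative sets.

Our construction turns a Ramsey-type set system, found by Erdős's probabilistic method, into a matroid. The idea of prescribing many flats while controlling only their small intersections is inspired by Balcan and Harvey [BH]. A third matroid lets us make the correct binary choices hard to find. Other borrowed ideas are credited where they are used.

## 2. An isolating pair of matroids

Call the elements of $[w]\times\{0,1\}$ *controls*. For $y\in\{0,1\}^w$, put $Y(y)=\{(i,y_i):i\in[w]\}$.

**Lemma 6.** Let $(g_x)_{x\in D}$ be affine functions of $w$ variables over a field $\mathbb K$. There is a $\mathbb K$-representable matroid of rank at most $w+1$ on $D\sqcup([w]\times\{0,1\})$ in which $Y(y)+x$ is independent if and only if $g_x(y)\ne0$.

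*Proof.* Write $g_x(y)=a_0+\sum_i a_iy_i$. Represent $x$ by $a_0e_0+\sum_i a_ie_i$, and $(i,b)$ by $e_i-be_0$. The vectors of $Y(y)$, together with $e_0$, form a basis. Modulo $Y(y)$, the vector of $x$ equals $g_x(y)e_0$. ∎

**Lemma 7.** Let $K>2\tau$ be positive integers, and let $A_1,\dots,A_m$ be subsets of a finite set. Put
$$\nu(S)=|\{s:S\subseteq A_s\}|,\qquad h(S)=|S|+\nu(S).$$
Suppose that $\nu(S)\le\tau$ whenever $|S|\ge K-2\tau$. Call $S$ *overfull* if $|S|\ge K-2\tau$ and $h(S)>K$. Then every overfull set has more than $K-\tau$ elements, and the minimal overfull sets are the circuits of a matroid of rank at most $K$.

*Proof.* The size bound is immediate, and every set with more than $K$ elements is overfull. Each indicator $[S\subseteq A_s]$ is supermodular in $S$, so $h$ is supermodular.

It remains to check circuit elimination. Let $C_1\ne C_2$ be minimal overfull sets, let $e\in C_1\cap C_2$, and put $D=(C_1\cup C_2)-e$. We show that $D$ is overfull. We may assume $|D|\le K$. Then
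$$|C_1\cap C_2|\ge2(K-\tau+1)-(K+1)>K-2\tau .$$
By minimality $C_1\cap C_2$ is not overfull, so $h(C_1\cap C_2)\le K$. Supermodularity gives $h(C_1\cup C_2)\ge K+2$. Deleting an element cannot decrease $\nu$, so $h(D)\ge K+1$. Finally, $|D|\ge|C_1|\ge K-2\tau$. ∎

**Lemma 8 (isolating pair).** Let $p$ be prime, $\ell\ge1$, $m=2^\ell$ and $w=96p\ell$. There are words $c_1,\dots,c_m\in\{0,1\}^w$ and matroids $L,R$ of rank $w+1$ on $[m]\sqcup([w]\times\{0,1\})$, with $L$ representable over $\mathbb F_p$, such that for all $s,x\in[m]$,
$$Y(c_s)+x\text{ is independent in both }L\text{ and }R\iff x=s .$$

*Proof.* Put $\rho=4p\ell$ and $\tau=2\rho$, so that $w=12\tau$. We first choose the words so that:

(i) any two differ in at least $3\tau$ positions;

(ii) any $\tau$ of them span a space of dimension greater than $\rho$ over $\mathbb F_p$.

Choose them independently and uniformly. By Hoeffding's inequality, (i) fails with probability at most $m^2e^{-w/8}<1/2$.

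If (ii) fails, some $\rho$ words span a space containing $\rho$ further words. A space of dimension at most $\rho$ projects injectively to some $\rho$ coordinates, so it contains at most $2^\rho$ binary words. Hence (ii) fails with probability at most $m^{2\rho}2^{(\rho-w)\rho}<1/2$. Fix words satisfying both conditions.

Next choose independent uniform vectors $u_x\in\mathbb F_p^w$ for $x\in[m]$, and put
$$g_x(y)=1+\langle u_x,y-c_x\rangle .$$
Fix $x$ and a $\tau$-set $J\subseteq[m]$. By (ii), the vectors $c_s-c_x$ with $s\in J$ span dimension at least $\rho$. So the probability that $g_x(c_s)\neq0$ for all $s\in J$ is at most $(1-1/p)^\rho\le e^{-4\ell}$. Since $m^{2\tau}e^{-4\ell\tau}<1$, we can fix the $u_x$ so that:

(iii) there are no $\tau$-sets $I,J\subseteq[m]$ with $g_x(c_s)\ne0$ for all $x\in I$ and $s\in J$.

Let $L$ be the matroid of Lemma 6. Put $K=w+1$ and
$$A_s=Y(c_s)\cup\{x\in[m]-s:\ g_x(c_s)\ne0\}.$$
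By (i) and (iii), any $\tau$ of these sets share at most $(w-3\tau)+(\tau-1)<K-2\tau$ elements. So Lemma 7 applies. Let $R$ be the resulting matroid.

Suppose $x\ne s$. If $g_x(c_s)=0$, then $Y(c_s)+x$ is dependent in $L$. Otherwise it is a $K$-subset of $A_s$, so it is dependent in $R$.

The set $Y(c_s)+s$ is independent in $L$, since $g_s(c_s)=1$. Suppose it has an overfull subset $S$. Then $S$ contains at least $K-\tau>w-3\tau$ controls, so by (i) it lies in no $A_{s'}$ with $s'\ne s$. Thus $h(S)>K$ forces $|S|=K$ and $S\subseteq A_s$. This is impossible because $s\notin A_s$. ∎

In terms of closures, Lemma 8 gives
$$[m]\cap\big(\mathrm{cl}_L\,Y(c_s)\cup \mathrm{cl}_R\,Y(c_s)\big)=[m]-s. \tag{1}$$

## 3. Proof of Theorem 4

Use Lemma 8 with $p=2$.

**(a)** Take $\ell$ maximal with $w+1\le k$, and let $g=\lfloor d/2\rfloor$. The ground set consists of $[m]^g$, with weight 2, and $[w]\times\{0,1\}^g$, with weight 1.

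Each $j\in[g]$ gives a coordinate projection to the ground set of Lemma 8. Pull back $L$ and $R$ along it: a set is independent if the projection is injective on it and its image is independent. This gives $2g$ matroids. Add a free matroid if $d$ is odd.

For $\mathbf s=(s_1,\dots,s_g)$, the set consisting of $\mathbf s$ and the elements $(i,(c_{s_1,i},\dots,c_{s_g,i}))$, $i\in[w]$, is feasible. By Lemma 8, no other element of weight 2 can replace $\mathbf s$ in it. So a reachable kernel contains each $\mathbf s$ with probability at least $2/3$. Its expected size is at least $\frac23m^g=2^{\Omega(dk)}$.

**(b)** Take $[m]$ and two copies of the controls. The first matroid is $L$ on $[m]$ and the first copy, and is free on the second copy. The second matroid is $R$ on $[m]$ and the second copy, and is free on the first copy.

The stream is a set $A\subseteq[m]$ followed by both copies of $Y(c_s)$. If $s\in A$, these two copies and $s$ form a common independent set of size $2w+1$. If $s\notin A$, then by (1) the stream is covered by a rank-$w$ set of the first matroid and a rank-$w$ set of the second. The optimum is then at most $2w$.

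So for $k=2w+1$, a one-pass algorithm solves the one-way INDEX problem on $m$ bits, which needs $\Omega(m)$ bits [KNR]. Other values of $k$ are reached by adding $O(1)$ common coloops. ∎

## 4. From constraint systems to three matroids

Consider variables $v$ with finite domains $D_v$. A *constraint* is a list $(v_1,\dots,v_r)$ of variables, with repetitions allowed, together with a matroid on $\{(j,a):j\in[r],\ a\in D_{v_j}\}$. An assignment $\alpha$ *satisfies* it if $\{(j,\alpha(v_j)):j\in[r]\}$ is independent.

We use two basic constraints on Boolean variables. Both have rank at most $r$ and are representable over every field. Indices are taken modulo $r$.

- **Equality.** Put $(j,a)$ in class $j+a$ of a partition matroid. A collision occurs exactly when a value 1 is followed cyclically by a value 0. So the constraint says that all values are equal.
- **Clause.** Represent literal $j$ by $e_j$ if it is true, and by $e_j-e_{j+1}$ if it is false. If all literals are false, the chosen vectors sum to zero. Otherwise they span every $e_j$, as one sees by working backwards from a true literal.

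A *system* is a set of constraints, each coloured blue or red, on variables of two kinds. *Boolean* variables may occur any number of times. *Large* variables may have any finite domain, but must have exactly one blue and one red occurrence.

**Lemma 9.** Given a system, let $k$ be the number of variables plus the number of occurrences of Boolean variables. There are a partition matroid $P$ with $k$ classes and matroids $M_{\rm b},M_{\rm r}$ whose common independent $k$-sets correspond bijectively to the satisfying assignments. The matroid $M_{\rm b}$ is the direct sum of the blue constraint matroids and a partition matroid, and likewise for $M_{\rm r}$. If no constraint has rank exceeding the length of its list, all three ranks are at most $k$.

*Proof.* Replace each occurrence of a Boolean variable $v$ by a fresh copy, and add one more copy $v^*$. Add a red equality on $v^*$ and the copies used in blue constraints. Add a blue equality on $v^*$ and the copies used in red constraints.

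There are now $k$ variables, each with exactly one blue and one red occurrence. The ground set consists of all pairs $(v,a)$ with $a\in D_v$, and $P$ has one class per variable. The blue constraints partition the ground set; let $M_{\rm b}$ be their direct sum. Define $M_{\rm r}$ in the same way.

Independent $k$-sets of $P$ are assignments. Such a set is independent in the other two matroids exactly when it satisfies all constraints. The lists of each colour have total length $k$, which gives the rank bound. ∎

We also need a version for smaller common independent sets $I$. Call an original variable *intact* if $I$ meets the $P$-class of each of its copies. The copies of an intact variable receive the same value, and every constraint whose variables are all intact is satisfied.

## 5. Proof of Theorem 1

We hide the word $c_s$ in a sparse paving matroid. This device goes back to [JK], and [DKS] combine it with partition matroids.

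Take $L,R,m,w$ from Lemma 8. Use Boolean variables $y_1,\dots,y_w$, a large variable $x\in[m]$, and large variables $z_1,\dots,z_w\in[w]$. There are four constraints:

1. $L$ on $(x,y)$, coloured blue.
2. $R$ on $(x,y)$, coloured red.
3. The partition matroid requiring the $z_j$ to be distinct, coloured blue.
4. A red constraint on the list $(y,y,z)$ of length $3w$, defined next.

For a word $y$ and a permutation $\pi$ of $[w]$, let $T(y,\pi)$ be the $3w$-set selected by $(y,y,\pi)$. Let $\mathcal T$ be the family of all these sets. Two distinct members share at most $3w-2$ elements. Hence, for every $\mathcal T'\subseteq\mathcal T$, the function
$$S\longmapsto\min(|S|,3w)-[S\in\mathcal T']$$
is the rank function of a sparse paving matroid. Choose $s\in[m]$ and $\pi$ independently and uniformly, and use $\mathcal T'=\mathcal T\setminus\{T(c_s,\pi)\}$.

Constraints 3 and 4 force $(y,z)=(c_s,\pi)$. Constraints 1 and 2 then hold exactly when $x=s$. So Lemma 9 gives three matroids with a unique common basis, which contains the element $(x,s)$. The matroids $P$ and $M_{\rm b}$ do not depend on $(s,\pi)$, and $M_{\rm b}$ is $\mathbb F_p$-representable. The parameters are
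$$k=6w+1,\qquad n=m+w^2+10w=(1+o(1))m=2^{\Theta(k)},$$
with $n\le2^k$. Adding $O(1)$ common coloops reaches every large $k$.

Consider an algorithm with $Q$ queries and output size at most $b$, and fix its random bits. Run it on the *reference instance* with $\mathcal T'=\mathcal T$. If it exceeds either bound there, stop it and take its output to be empty. Call the output $Z_0$.

A rank query has different answers in the true and reference instances only if it meets the ground set of constraint 4 in exactly $T(c_s,\pi)$. So the true run differs from the reference run for at most $Q$ of the $m\cdot w!$ pairs $(s,\pi)$. Also, $(x,s)\in Z_0$ for at most $b$ values of $s$. The success probability is therefore at most
$$\frac{Q}{m\cdot w!}+\frac bm .$$
For small enough $c$ we have $Q\le k^{ck}\le w!$, and the bound is $b/n+o(1)$. Averaging over the random bits finishes the proof. ∎

The bound also applies to kernels that commit to some solution elements and contract them: add those at most $k$ elements to the output.

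## 6. Proof of Theorem 2

We replace the random construction by the polynomials of Frankl–Wilson [FW] and Barrington–Beigel–Rudich [BBR], which underlie explicit Ramsey graphs [FW, G]. Jansen and Pieterse [JP] used the latter for sparsification lower bounds for constraint satisfaction.

**Lemma 10.** For every table $T\subseteq\{0,1\}^\ell$, the condition $y\in T$ on $\ell$ Boolean variables can be expressed by a system with auxiliary variables and $2^{o(\ell)}$ occurrences. Its blue constraints are represented over $\mathbb K_1$ and its red constraints over $\mathbb K_2$. No constraint has rank exceeding its length. The system can be built in time $2^{O(\ell)}$.

*Proof.* We first find integer-valued polynomials $f_1,f_2$ of degree at most $\Delta=O(\sqrt\ell)$ such that, for $h\in\{0,\dots,\ell\}$,
$$f_1(h)\ne0\text{ in }\mathbb K_1\ \text{ and }\ f_2(h)\ne0\text{ in }\mathbb K_2\iff h=0. \tag{2}$$

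If $\mathbb K_i$ has characteristic $p_i>0$, let $Q_i$ be the least power of $p_i$ exceeding $\sqrt\ell$, and put $f_i(h)=\binom{h+Q_i-1}{Q_i-1}$. By Lucas's theorem, this is nonzero modulo $p_i$ exactly when $Q_i$ divides $h$. If both characteristics are positive, (2) follows because $Q_1,Q_2$ are coprime and $Q_1Q_2>\ell$. If one field is $\mathbb Q$, say $\mathbb K_2$, take $f_2(h)=\prod_{1\le j\le\ell/Q_1}(h-jQ_1)$.

For each $S\subseteq[\ell]$ with $1\le|S|\le\Delta$, introduce a Boolean variable $y_S$. Enforce $y_S=\prod_{i\in S}y_i$ by clauses with $O(|S|)$ occurrences. There are at most $(\ell+1)^\Delta=2^{o(\ell)}$ such sets.

For fixed $x\in\{0,1\}^\ell$, the Hamming distance $\mathrm{dist}(x,y)$ is affine in $y$. So $f_i(\mathrm{dist}(x,y))$ has a multilinear expansion of degree at most $\Delta$. By Möbius inversion its coefficients are integers, computable in time $2^{O(\ell)}$. It is therefore an affine function of the variables $y_S$ over $\mathbb K_i$.

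Introduce a large variable $x$ with domain $T$. By Lemma 6, we can require $f_1(\mathrm{dist}(x,y))\ne0$ with a blue constraint and $f_2(\mathrm{dist}(x,y))\ne0$ with a red one. By (2), both hold exactly when $x=y$. ∎

Suppose there is a compression with output length at most $k^c$ for large $k$, where $c$ is an integer. We use the NP-complete problem of deciding whether a graph on $[N]$ has a clique of size $\lceil N/2\rceil$.

Let $G_1,\dots,G_t$ be such graphs, with $t=N^{3c+1}$. Use Boolean variables to encode an index $\iota$ and vertices $a_1,\dots,a_{\lceil N/2\rceil}$. For each $i<j$, use Lemma 10 to require that $(\iota,a_i,a_j)$ lies in the table
$$\{(\iota,a,a'):aa'\in E(G_\iota)\}.$$
The system is satisfiable exactly when some $G_\iota$ is a yes-instance. Here $\ell=O(\log N)$, so Lemma 9 gives, in polynomial time, an instance of the required form with $k=N^{2+o(1)}$. Compressing it gives a polynomial-time map $\Phi$ from $t$-tuples of graphs to strings shorter than $t$, for large $N$. The string determines whether the tuple contains a yes-instance.

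We finish with the argument of Fortnow and Santhanam [FS]. Let $U$ be a nonempty set of no-instances on $[N]$. Some string has at least $|U|^t/2^t$ preimages in $U^t$. At least $|U|/2$ graphs therefore occur in those preimages. Remove these graphs and repeat.

Starting from all no-instances, this yields at most $N^2+1$ strings. A graph is a no-instance exactly when it occurs in a tuple that $\Phi$ maps to one of them. With these strings as advice, such a tuple is a polynomial-size certificate. Hence $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. ∎

## 7. Proof of Theorem 3

In Theorem 1, missing the hidden element costs only one unit. We now make a constant fraction of the solution depend on the hidden index.

### 7.1 Planting sets of low rank

The following lemma adapts the construction of [BH] so that it works on top of an existing matroid.

**Lemma 11.** Let $r$ be a matroid rank function, let $(F_s)$ be a finite family of sets, and write $F_J=\bigcup_{s\in J}F_s$. Let $\lambda,\theta,t$ be nonnegative integers with $28\lambda\le\theta$ and $t\le4\theta$. Suppose that $J\mapsto r(F_J)+\lambda\binom{|J|}2$ is supermodular. Put
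$$f(S,J)=r(S\cup F_J)-r(F_J)+\theta|J|-\lambda\binom{|J|}2,\qquad r'(S)=\min\Big\{t,\ \min_{|J|\le4}f(S,J)\Big\}.$$
Then $r'$ is a matroid rank function, and $r'(F_s)\le\theta$ for every $s$.

*Proof.* The function $r'$ is integral, monotone and nonnegative. Taking $J=\emptyset$ gives $r'(S)\le|S|$, and taking $J=\{s\}$ gives $r'(F_s)\le\theta$.

It remains to prove submodularity for two sets $S,S'$. If $r'(S)=t$ or $r'(S')=t$, it follows from monotonicity. Otherwise let $J,J'$ attain the two minima. The set $(S\cup F_J)\cap(S'\cup F_{J'})$ contains $(S\cap S')\cup F_{J\cap J'}$. So submodularity and monotonicity of $r$, together with the hypothesis, give
$$f(S,J)+f(S',J')\ge f(S\cup S',J\cup J')+f(S\cap S',J\cap J').$$
The last term is at least $r'(S\cap S')$. If $|J\cup J'|\le4$, the preceding term is at least $r'(S\cup S')$ by definition. If $5\le|J\cup J'|\le8$, it is at least $5\theta-28\lambda\ge t\ge r'(S\cup S')$. ∎

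### 7.2 Many nearly disjoint induced matchings

Let $\ell$ be a large power of two, and put $q=\ell^4$ and $m=2^\ell$.

We use a version of the Ruzsa–Szemerédi graphs of Fischer et al. [F+]. Using such graphs to leave only a sparse set of useful edges follows [GKK].

For a suitable even $b=\Theta(\log q)$, a random choice gives $q$ words in $[4]^b$ that pairwise agree in at most $b/2$ positions. Encoding letters by unit vectors gives $u_j\in\{0,1\}^{4b}$, indexed by $j\in\mathbb F_q$, with $\langle u_j,u_j\rangle=b$ and $\langle u_i,u_j\rangle\le b/2$ for $i\neq j$.

Let $H$ be a bipartite graph whose sides are two copies of $\mathbb Z_{2b}^{4b}$. Its edge set is the union of matchings $H_j$. The matching $H_j$ joins a left vertex $v$ to the right vertex $v+u_j$ whenever $\langle v,u_j\rangle\in[0,b/2)$ modulo $2b$. It covers a quarter of the vertices.

The right ends of $H_j$ have inner product with $u_j$ in $[b,3b/2)$. An edge of another $H_i$ that leaves a left end of $H_j$ arrives at inner product in $[0,b)$. So the $H_j$ are edge-disjoint induced matchings.

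Let $G_0$, with vertex set $V_0$, consist of $q$ disjoint copies of $H$, indexed by $\xi\in\mathbb F_q$. Then $|V_0|=\ell^{O(\log\log\ell)}$.

A *state* is a polynomial $s$ over $\mathbb F_q$ of degree less than $\ell^2$. It selects the induced matching that uses $H_{s(\xi)}$ in copy $\xi$. There are at least $2^{\ell^2}$ states, and the matchings of two states share at most a $1/\ell^2$ fraction of their edges. Let $y^s\in\{0,1\}^{V_0}$ indicate the vertices covered in state $s$.

### 7.3 Forcing a solution to choose a state

We use PCPs of proximity [BGHSV, DR] in the following form.

> For every $\delta>0$ there is $\gamma>0$ such that every circuit $\Gamma$ on inputs $y\in\{0,1\}^V$ has a 3-CNF formula $\phi(y,z)$, of size polynomial in that of $\Gamma$, with two properties. Every accepted $y$ extends to a satisfying assignment. If $(y,z)$ violates less than a $\gamma$ fraction of the clauses, then $y$ is within Hamming distance $\delta|V|$ of an accepted input.

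The words $y^s$ are recognized by a circuit of size $|V_0|^{O(1)}$: identify the matching in each copy of $H$, and check the degree by interpolation. Take the corresponding $\phi$ for $\delta=1/32$, and let $\Lambda$ be its number of clauses.

Let $G$ consist of $\Lambda$ disjoint copies of $G_0$, and put $U=|V(G)|$ and $t=U/8$. State $s$, used in every copy, selects an induced matching $C_s$ of size $t$. Distinct states share at most $a=\lfloor t/\ell^2\rfloor$ edges. Repeat each clause $|V_0|$ times, so that there are $U$ clauses.

Now apply the expander replacement of [PY]. Introduce a Boolean variable for each literal occurrence, and a variable $o_v$ for each vertex $v$ of $G$. Each of these is a copy of one variable of $\phi$. On the copies of each variable of $\phi$, place a bounded-degree multigraph in which every set $S$ of at most half the copies has at least $|S|$ outgoing edges.

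The system has the following constraints:

- the $U$ clauses, and an equality for each multigraph edge, all blue;
- for each vertex $v$, a unary constraint on $o_v$ whose two-element matroid is free, blue for left vertices and red for right vertices.

Call the value-0 element of the unary constraint the *blocker* of $v$. Every variable occurs $O(1)$ times. Lemma 9 gives $P,M_{\rm b},M_{\rm r}$ with parameter $k_0=O(U)$.

### 7.4 The four matroids

Add *payload* elements $(e,x)\in E(G)\times[m]$, and call $x$ the *label* of $(e,x)$.

Extend $M_{\rm b}$ to $M_1$ by making $(e,x)$ parallel to the blocker of the left end of $e$. Extend $M_{\rm r}$ to $M_2$ in the same way, using right ends.

Choose a state $s^*$ and a label $\sigma$ independently and uniformly. Take $L,R$ from Lemma 8 with $p=2$, and put $\kappa=w+1=O(\ell)$. By (1), there are flats $B_1$ of the restriction $L|[m]$ and $B_2$ of $R|[m]$ whose union is $[m]-\sigma$.

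On the payload, let $N_1$ be the direct sum of one copy of $L|[m]$ per edge. Define $N_2$ likewise from $R|[m]$. For $j=1,2$, apply Lemma 11 to $N_j$ with
$$F_{s^*}=C_{s^*}\times B_j,\qquad F_s=C_s\times[m]\ \ (s\ne s^*),\qquad \theta=\lceil t/4\rceil,\qquad\lambda=\kappa a .$$

To check the hypothesis, let $s,s'\notin J$ be distinct, and consider
$$r(F_{J+s+s'})-r(F_{J+s})-r(F_{J+s'})+r(F_J).$$
This is a sum over edges. Only edges of $C_s\cap C_{s'}$ contribute, and each contributes at least $-\kappa$. So the expression is at least $-\lambda$, which is the required supermodularity. Also $\lambda=O(t/\ell)$, so $28\lambda\le\theta$ for large $\ell$.

Call the resulting matroids $N_1',N_2'$. Put $M_3=P\oplus N_1'$, $M_4=P\oplus N_2'$ and $k=k_0+t$. Then
$$k=\Theta(t),\qquad \ell\le k\le\ell^{O(\log\log\ell)},\qquad m\le n\le m^{1+o(1)}.$$
In particular, $n\ge2^{k^{\Omega(1/\log\log k)}}$.

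**Claim A.** The optimum is $k$.

*Proof.* The rank of $M_3$ is at most $k$. Let $X=C_{s^*}\times\{\sigma\}$, and let $|J|\le4$. All but at most $a|J|$ edges of $C_{s^*}$ lie in no $C_s$ with $s\in J-s^*$. Each such edge contributes 1 to $r(X\cup F_J)-r(F_J)$, because $\sigma$ lies outside the flat $B_j$. Thus
$$f(X,J)\ge t-a|J|+\theta|J|-\lambda\binom{|J|}2\ge t .$$
So $X$ is independent in $N_1'$ and $N_2'$. A satisfying assignment extending $y^{s^*}$ uses no blocker of a vertex covered by $C_{s^*}$. Together with $X$, it gives a feasible $k$-set. ∎

**Claim B.** For a small absolute constant $\varepsilon$ and large $\ell$, every feasible set $I$ with $|I|\ge(1-\varepsilon)k$ contains an element with label $\sigma$.

*Proof.* Put $\eta=\varepsilon k$. The set $I$ misses at most $\eta$ classes of $P$ and has at least $t-\eta$ payload elements. In particular, at most $\eta$ variables are not intact.

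Give these variables arbitrary values. Then $O(\eta)$ constraints are violated. By expansion, only $O(\eta)$ variables disagree with the majority among the copies of their $\phi$-variable. So the majority assignment violates $O(\eta)$ of the $U$ clauses. For small $\varepsilon$ this is less than a $\gamma$ fraction. Its input part is therefore within distance $|V_0|/32$ of some $y^s$.

It follows that $I$ contains the blockers of all but $U/32+O(\eta)=t/4+O(\eta)$ of the vertices not covered by $C_s$.

By $M_1$ and $M_2$, the payload of $I$ uses pairwise disjoint edges and avoids the vertices whose blockers are in $I$. Since $C_s$ is induced, every edge outside $C_s$ has an end not covered by $C_s$. So at most $t/4+O(\eta)$ payload elements of $I$ use edges outside $C_s$.

Suppose label $\sigma$ is absent from $I$. The set $C_s\times([m]-\sigma)$ is covered by the two sets $F_s$ used for $N_1'$ and $N_2'$, whether or not $s=s^*$. So at most $2\theta$ payload elements of $I$ use edges of $C_s$. Altogether
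$$t-\eta\le 3t/4+2+O(\eta),$$
which is false for small $\varepsilon$ and large $\ell$. ∎

### 7.5 The label stays hidden

Let the reference instance use $F_s=C_s\times[m]$ for every state. It does not depend on $(s^*,\sigma)$, and it has the same $M_1$ and $M_2$ as the true instance.

The quantity $r(S\cup F)-r(F)$ is nonincreasing in $F$. So each $f(S,J)$ in the true instance is at least its reference value, with equality if $s^*\notin J$.

For a query to $M_3$ or $M_4$, fix a term attaining the minimum in the reference instance. If that term is $t$, the true answer is the same. If it is $f(S,J)$, the true answer can differ only when $s^*\in J$, which holds for at most four states.

As in Section 5, fix the algorithm's random bits and compare with its reference run. With $Q\le n^{(\log n)/2}=2^{(1/2+o(1))\ell^2}$ queries, the output contains an element with label $\sigma$ with probability at most
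$$\frac{4Q}{2^{\ell^2}}+\frac{n^{0.99}}m=o(1).$$
Claims A and B now give Theorem 3. ∎

## 8. Proof of Theorem 5

Delete all loops. We use the sampling framework of [HKKT]. For an independent set $X$ and $x\in X$, a set $W$ is *$(X,x)$-exchangeable* if $x\in W$ and $W\cap\mathrm{cl}(X-x)=\emptyset$.

Suppose that, for each of the $d-1$ restricted matroids, we can efficiently sample a set that is $(X,x)$-exchangeable with probability at least $1/\beta$, for every $(X,x)$ with $|X|\le k$. In one *round*, sample these sets independently and intersect them. Run the greedy algorithm of the arbitrary matroid on the intersection, and keep the at most $k$ elements it selects.

By [HKKT, Lemma 3], if $X$ is feasible and all samples are $(X,x)$-exchangeable, then the round keeps some $z\notin X-x$ such that $z$ is at least as heavy as $x$ and $X-x+z$ is feasible.

Replace the elements of a feasible set in order, each time waiting for the next successful round. Each exchange uses fresh rounds, so the expected total wait is at most $k\beta^{d-1}$. By Markov's inequality, $\lceil3k\beta^{d-1}\rceil$ rounds give a reachable kernel. It remains to construct the samplers.

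### (a) Laminar matroids

We achieve $\beta=k^2$, which gives size $3k^{2d}$.

Let the matroid be given by a laminar family with capacities $c(A)$. Add the constraints that $E$ has capacity $k$ and that each singleton has capacity 1. Lower each capacity to the minimum over its supersets. These changes preserve the independent sets of size at most $k$.

Mark each member $A\ne E$ independently with probability $c(A)/c(A^+)$, where $A^+$ is its parent. Put an element in $W$ if every member other than $E$ that contains it is marked.

Fix $(X,x)$. Let $\{x\}=A_0\subset\dots\subset A_h=E$ be the members containing $x$, and put $n_j=|X\cap A_j|$. By telescoping, $\Pr[x\in W]=1/c(E)\ge1/k$.

Call a member $T$ *tight* if $|(X-x)\cap T|=c(T)$. No tight set contains $x$, and every element of $\mathrm{cl}(X-x)$ lies in a tight set. Each maximal tight set lies in one layer $A_j\setminus A_{j-1}$. The capacities of the maximal tight sets in that layer sum to at most $n_j-n_{j-1}$.

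Such a set $T$ can meet $W$ only if every member on the path from $T$ up to, but excluding, $A_j$ is marked. This has probability $c(T)/c(A_j)\le c(T)/n_j$. So with probability at least $n_{j-1}/n_j$, no such path in layer $j$ is fully marked.

These events, and the event $x\in W$, depend on disjoint sets of marks. Therefore $W$ is exchangeable with probability at least
$$\frac1k\prod_{j=1}^h\frac{n_{j-1}}{n_j}=\frac1{k|X|}\ge\frac1{k^2}.$$

### (b) Minor-closed classes

If $\mathcal C$ contains all $\mathbb F_p$-representable matroids, it contains the two fixed matroids of Theorem 1. That theorem, with the partition matroid repeated if $d>3$, gives the lower bound. The upper bound is [HW].

Otherwise we use the Growth Rate Theorem [GKW]. It implies that a minor-closed class omitting some $U_{2,j}$ either contains all matroids representable over some finite field, or has $O(r^2)$ elements in each simple member of rank $r$. The first case is excluded, because it includes all matroids over the prime subfield.

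So $\mathrm{cl}(X-x)$ consists of at most $g=O(k^2)$ parallel classes. As in [HKKT], keep each parallel class independently with probability $1/(g+1)$. The result is exchangeable with probability at least
$$\frac1{g+1}\Big(1-\frac1{g+1}\Big)^g\ge\frac1{e(g+1)}.$$
Thus $\beta=O(k^2)$, and the kernel has size $O(k^{2d})$. ∎

## 9. Open questions

We do not know whether Theorem 3 holds for three matroids. The optimal reachable kernel size lies between $2^{\Omega(dk)}$ and $2^{O(dk\log d)}$. The query complexity of solving 3-matroid intersection still lies between $k^{\Omega(k)}$ [DKS] and $2^{O(k^2)}\mathrm{poly}(n)$ [HW]. Theorem 1 shows that this upper bound cannot be improved to $2^{o(k^2)}\mathrm{poly}(n)$ by enumerating all $k$-subsets of a smaller subset kernel.
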